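# Shortest Non-trivial Cycles Are Harder on Non-orientable Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an edge-weighted graph of size $n$ drawn on a closed surface. We prove unconditional lower bounds for finding a shortest non-contractible or non-separating cycle in $G$. They apply to all algorithms that handle weights by additions, subtractions, and comparisons. On every non-orientable surface, including the projective plane, both problems require $\Omega(n\log n)$ operations. This is tight for each fixed non-orientable surface, whether $G$ is directed or undirected. Undirected graphs on a fixed orientable surface need only $O(n\log\log n)$ operations, so orientability changes the complexity of both problems.

For orientable surfaces of genus $g$, we prove a lower bound of $\Omega(n\log g)$. Both bounds hold for deterministic and Las Vegas algorithms with polynomially bounded integer weights, and for bounded-error algorithms with unrestricted integer weights. The main tool is a system of shortest paths in a planar grid whose incidence matrix has a very large Gram determinant.

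## 1 Introduction

Finding a shortest topologically non-trivial cycle is a basic problem on surface graphs, and it is the first step of many algorithms that cut a surface into simpler pieces. The usual targets are *non-contractible* cycles, which cannot be shrunk to a point, and *non-separating* cycles, whose removal leaves the surface connected.

For undirected graphs, Thomassen [20] solved both problems in cubic time, and Erickson and Har-Peled [11] in $O(n^2\log n)$ time. Kutz [16] reached $O(n\log n)$ time on any fixed orientable surface. Cabello, Chambers, and Erickson [3] obtained $O(g^2n\log n)$ time on every surface of genus $g$, orientable or not. Italiano *et al.* [14] then lowered the dependence on $n$ to $n\log\log n$, and Fox [13] improved their bound to $2^{O(g)}n\log\log n$. These last two algorithms require an orientable surface. On non-orientable surfaces the bound has stayed at $n\log n$, including in the recent work of Bulavka, Colin de Verdière, and Fuladi [2].

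Directed graphs were studied by Cabello, Colin de Verdière, and Lazarus [4], Erickson and Nayyeri [12], and Erickson [9]. On orientable surfaces, a shortest non-separating directed cycle can be found in $O(g^2n\log n)$ time [9], and a shortest non-contractible one in $O(g^3n\log n)$ time [13].

Fox [13] names two goals for this line of work: a mild dependence on the genus, and the smallest possible dependence on $n$ when the genus is small. We know of no published superlinear lower bound limiting the second goal on any fixed surface. Eisenstat and Klein [7] proved an $\Omega(n\log n)$ bound for the multiple-source shortest path problem, which most of these algorithms use as a subroutine. Their argument reads a sorted order from the output. It cannot apply to a single cycle, which is described by $O(n)$ bits.

### 1.1 Our results

We work in the comparison-addition model, the usual setting for shortest path problems with real weights [19]. We also allow subtraction, arbitrary constants, and free computation on everything other than the weights.

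Our main result is that shortest non-contractible, non-separating, and one-sided cycles require $\Omega(n\log n)$ operations on every non-orientable surface (Theorem 5.3). The bound holds for undirected graphs and randomized algorithms, even if the task is only to compare the optimal length with a threshold. Section 6 derives a matching upper bound from known tools, so the complexity on every fixed non-orientable surface is $\Theta(n\log n)$. In particular, the $n\log\log n$ algorithms [13, 14] cannot be extended to a single non-orientable surface.

The same construction gives an $\Omega(n\log g)$ bound on orientable surfaces (Theorem 5.4). Hence no algorithm in this model runs in time $O(n\log\log n)+g^{O(1)}$. It also shows that a shortest directed cycle in a projective-planar digraph requires $\Omega(n\log n)$ operations, whereas $O(n\log\log n)$ suffice in the plane [18].

The proof builds a graph with $\Theta(n)$ cycles of nearly equal length. Each cycle follows a digital line across a grid and returns through a crosscap. Lines of different slopes cross once, and one crosscap lets all of them close up without crossing again. Comparing the shortest cycle with a threshold then amounts to checking one inequality per line. Section 3 shows that the lines can be chosen so that these inequalities have a large determinant. Section 4 turns the determinant into a lower bound, and Section 5 builds the graph.

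The use of determinants to count additions is due to Morgenstern [17] and was developed further by Chazelle [5]. Their bounds concern circuits that must output given linear forms. Our algorithms branch and output one bit, so they need not compute any particular form. We handle this with the pigeonhole argument behind Siegel's lemma.

We derive digital lines from a total order, as Christ, Pálvölgyi, and Stojaković [6] do. Khanipov [15] proved an $\Omega(n\log n)$ bound for discrete Radon transforms such as Brady's [1], for circuits with neither subtraction nor branching. Minors of planar shortest path constraints also appear in [21], in connection with the bit length of edge weights.

## 2 Preliminaries

### 2.1 Surfaces and cycles

All surfaces are compact, connected, and without boundary. The genus counts handles for an orientable surface and crosscaps for a non-orientable one. Input graphs are cellularly embedded and have positive edge weights. The *size* of a graph is its number of vertices and edges. As in [13], a directed graph has a separate weight for each direction of each edge, so undirected graphs are a special case.

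A simple cycle is *one-sided* if it has a Möbius band as a neighborhood. One-sided cycles are non-separating, and non-separating cycles are non-contractible. We use *non-trivial* for any one of these three properties, and every result below holds for all three. Since weights are positive, shortest non-trivial cycles are simple.

### 2.2 The comparison-addition model

An algorithm starts with one register for each input number. A *step* does one of the following:

- It writes a real constant into a new register.
- It writes the sum or difference of two registers into a new register.
- It *tests* a register, branching on whether its value is negative, zero, or positive.

Thus a deterministic algorithm is a rooted tree with at most three children per node. Each leaf specifies an output. The tree may depend arbitrarily on the embedded graph, and only the weights are input. Along a fixed path of the tree, each register holds an affine function of the input whose *linear part* has integer coefficients.

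A randomized algorithm is a probability distribution over such trees. It is *Las Vegas* if every tree is correct, and then we count expected steps. It has *bounded error* if it is correct with probability at least $2/3$ on each input, and then we count worst-case steps.

The algorithms of [10, 13, 14, 18] use weights only through these operations, so their running times are upper bounds in the model.

### 2.3 Linear algebra

We write $X^*$ for the conjugate transpose, $X_r$ for row $r$, $\|X\|$ for the operator norm, and $\|X\|_F$ for the Frobenius norm. The determinant is monotone on positive semidefinite matrices.

**Lemma 2.1.** *Let $X$ and $X'$ be complex matrices of the same shape, and let $\Delta=X-X'$. If $\|\Delta\|\le2$, then*
$$\ln\det(I+X^*X)+\ln\det(I+X'^*X')\ \ge\ \tfrac14\|\Delta\|_F^2 .$$

**Proof.** Put $P=X^*X$ and $P'=X'^*X'$. We have
$$\frac{\det(I+P+P')}{\det(I+P)}=\det\big(I+P'^{1/2}(I+P)^{-1}P'^{1/2}\big)\le\det(I+P').$$
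Also, $P+P'-\frac12\Delta^*\Delta=\frac12(X+X')^*(X+X')$ is positive semidefinite. The left side of the claim is therefore at least $\ln\det(I+\frac12\Delta^*\Delta)$. The eigenvalues of $\frac12\Delta^*\Delta$ lie in $[0,2]$, where $\ln(1+\lambda)\ge\lambda/2$. ∎

## 3 Digital Lines with a Large Determinant

Let $k=2^q$ with $q\ge1$, and let $t\ge k$ be an integer. We call the numbers $1,\dots,k$ *layers*. A permutation $\pi$ gives each layer $c$ a *rank* $\pi(c)$. For $0\le j\le k$, a line of slope $j$ passes through the layers from left to right and rises by one unit in each layer of rank at most $j$. Its total rise after layer $c$ is
$$h^\pi_j(c)=\#\{c'\le c:\ \pi(c')\le j\}.$$

Take a variable $y(c,a)$ for each **odd** layer $c$ and each $a\in\mathbb Z_t$. Define the matrix $R$ of line sums by
$$(Ry)(j,a)=\sum_{c\text{ odd}}y\big(c,\ a+h^\pi_j(c)\big),\qquad 0\le j\le k,\quad a\in\mathbb Z_t .$$
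It has $m=(k+1)t$ rows and $d=kt/2$ columns, so $m\le3d$. Every row has $k/2$ ones. Our goal in this section is a permutation with $\det(I+R^\top R)\ge k^{\Omega(d)}$ for large $k$.

We treat one vertical frequency at a time. Fix a complex number $\omega$ with $|\omega|=1$. Define two matrices whose columns are indexed by the odd layers:
$$V_\pi[j,c]=\omega^{h_j^\pi(c)}\quad(0\le j\le k),\qquad 
M_\pi[j,c]=\begin{cases}\omega^{h^\pi_j(c)}&\text{if }c<\pi^{-1}(j),\\0&\text{otherwise}\end{cases}\quad(1\le j\le k).$$
The difference $h^\pi_j(c)-h^\pi_{j-1}(c)$ is $1$ if $c\ge\pi^{-1}(j)$ and $0$ otherwise. Hence
$$(V_\pi)_j-\omega\,(V_\pi)_{j-1}=(1-\omega)\,(M_\pi)_j .\tag{1}$$

We choose $\pi$ by random merging. If $k=2$, take the identity. Otherwise, put $k'=k/2$ and proceed as follows.

1. Recursively choose rankings $\alpha$ of the first $k'$ layers and $\beta$ of the last $k'$ layers.
2. Choose an integer $\theta$ uniformly from the $2k'-1$ values with $|\theta|<k'$.
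3. Give the layer of $\alpha$-rank $l$ the key $l$, and the layer of $\beta$-rank $r$ the key $r+\theta$.
4. Rank all $k$ layers by key, breaking each tie with an independent fair coin.

This distribution does not depend on $\omega$. We show that merging never decreases the product of the Gram determinants, and that the coins increase it on average.

**Lemma 3.1.** *We always have $\det(M_\pi^*M_\pi)\ge1$, and*
$$\mathbb E\,\ln\det(M_\pi^*M_\pi)\ \ge\ |1-\omega|^2\,\frac{k(q-1)}{128}.$$

**Proof.** For $k=2$, the matrix $M_\pi$ is a single column with one nonzero entry, of modulus $1$. Suppose $k\ge4$. Fix $\alpha$ and $\beta$, and put $A=M_\alpha$ and $B=M_\beta$. Both have $k'$ rows and $k'/2$ columns, and both have full column rank by induction. For $0\le l\le k'$, let $u_l=\omega^{-l}(V_\alpha)_l$. Equation (1) gives
$$u_l-u_{l-1}=\omega^{-l}(1-\omega)A_l .\tag{2}$$

Associate row $j$ of $M_\pi$ with layer $\pi^{-1}(j)$, and split the columns into the two halves. The row for the layer of $\alpha$-rank $l$ is $(A_l,\,0)$. For the layer of $\beta$-rank $r$, let $l(r)$ be the number of first-half layers that $\pi$ ranks below it. Its row is $\omega^{l(r)}\,(u_{l(r)},\,B_r)$. So, after permuting rows and multiplying them by scalars of modulus $1$, the matrix $M_\pi$ becomes
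$$\begin{pmatrix}A&0\\F&B\end{pmatrix},\qquad F_r=u_{l(r)} .$$

Let $\Pi=I-B(B^*B)^{-1}B^*$. This is an orthogonal projection with trace $k'/2$. Put $X=\Pi F(A^*A)^{-1/2}$. Taking a Schur complement gives
$$\det(M_\pi^*M_\pi)=\det(B^*B)\det(A^*A+F^*\Pi F)=\det(A^*A)\,\det(B^*B)\,\det(I+X^*X).\tag{3}$$
The first claim follows.

Let $X'$ be the matrix obtained in place of $X$ when we keep $\theta$ and reverse all coins. It has the same distribution as $X$. Call $r$ *tied* if $1\le r+\theta\le k'$. For tied $r$, the number $l(r)$ is $r+\theta$ or $r+\theta-1$, according to the coin for that tie. For other $r$, it does not depend on the coins.

Let $Q=A(A^*A)^{-1/2}$, which has $k'/2$ orthonormal columns. By (2), we have $X-X'=\Pi E$, where
$$E_r=\begin{cases}\varepsilon_r\,\omega^{-r-\theta}(1-\omega)\,Q_{r+\theta}&\text{if $r$ is tied},\\0&\text{otherwise},\end{cases}$$
and the $\varepsilon_r$ are independent uniform signs. In particular, $\|X-X'\|\le|1-\omega|\le2$.

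Now expand $\|\Pi E\|_F^2=\operatorname{tr}(E^*\Pi E)$. Terms involving two different rows of $E$ have mean zero over the signs. Moreover, each pair $(r,l)$ satisfies $l=r+\theta$ for exactly one value of $\theta$. Therefore
$$\mathbb E\|X-X'\|_F^2=\frac{|1-\omega|^2}{2k'-1}\sum_{r,l}\Pi[r,r]\,\|Q_l\|^2=\frac{|1-\omega|^2\,(k'/2)^2}{2k'-1}\ \ge\ |1-\omega|^2\,\frac{k}{16}.$$
Lemma 2.1 gives $\mathbb E\ln\det(I+X^*X)\ge|1-\omega|^2k/128$. Take logarithms in (3), average over $\alpha$ and $\beta$, and apply the induction hypothesis to $A$ and $B$. ∎

**Lemma 3.2.** *Some permutation $\pi$ satisfies $\ln\det(I+R^\top R)\ge kt\,(q/64-1)$.*

**Proof.** The unitary Fourier transform on $\mathbb Z_t$ makes $R$ block diagonal, with one block $V_\pi$ for each $t$-th root of unity $\omega$. By (1), the matrix $(1-\omega)M_\pi$ is obtained by multiplying $V_\pi$ on the left by a matrix of norm at most $2$. Thus
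$$\det(I+V_\pi^*V_\pi)\ \ge\ \big(|1-\omega|/2\big)^{k}\det(M_\pi^*M_\pi).$$
We use this for $\omega\ne1$, and we bound the factor for $\omega=1$ below by $1$. Since $\prod_{\omega\neq1}|1-\omega|=t\ge1$ and $\sum_\omega|1-\omega|^2=2t$, Lemma 3.1 gives
$$\mathbb E\ln\det(I+R^\top R)\ \ge\ \frac{kt(q-1)}{64}-kt\ln2\ \ge\ kt\Big(\frac q{64}-1\Big).$$
Some permutation attains at least the mean. ∎

From now on, we fix such a permutation. We use the determinant only through the following consequence: few integer vectors are small and also have small line sums.

**Corollary 3.3.** *At most $(47k)^d\,k^{-d/64}$ vectors $y\in\mathbb Z^d$ satisfy both $\|y\|_\infty\le k$ and $\|Ry\|_\infty\le k$.*

**Proof.** The unit cubes centered at these vectors have disjoint interiors. Each point $\eta$ of such a cube satisfies $\|\eta\|_\infty\le2k$ and $\|R\eta\|_\infty\le2k$, so
$$\eta^\top(I+R^\top R)\,\eta\le4k^2(d+m)\le16k^2d .$$
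A ball of radius $\rho\sqrt d$ in $\mathbb R^d$ has volume at most $(4.2\rho)^d$. The ellipsoid above therefore has volume at most
$$(17k)^d\det(I+R^\top R)^{-1/2}\le(17k)^d\,e^{\,d-dq/64}\le(47k)^d\,k^{-d/64}.\qquad∎$$

## 4 Testing Line Sums

In the *line sum problem with bound $K$*, the input is a vector $u=(x,y)\in\mathbb Z^m\times\mathbb Z^d$ with $\|u\|_\infty\le K$. The task is to decide whether every coordinate of
$$z(u)=x+Ry$$
is non-negative. We number these coordinates $z_1,\dots,z_m$.

We will argue that a short computation fails to notice many small changes to its input. Fix a root-to-leaf path, a set $S$ of registers on that path, and a set $J\subseteq\{1,\dots,m\}$. Call an integer vector $v\in\mathbb Z^{m+d}$ *quiet* if it satisfies three conditions:

- $|\ell(v)|\le k$ for the linear part $\ell$ of every register, including the input registers;
- $\ell(v)=0$ for the linear part $\ell$ of every register in $S$;
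- $z_i(v)=0$ for every $i\in J$.

**Lemma 4.1.** *If the path has at most $T$ steps and every quiet vector $v$ satisfies $z(v)=0$, then*
$$3^T\,k^{|J|}\,(k+1)^{|S|+|J|-m}\ \ge\ 47^{-d}\,k^{d/64}.$$

**Proof.** Suppose the path creates $p\le T$ registers. Consider all assignments $\xi$ of values in $\{0,\dots,k\}$ to the $m+d+p$ registers, whether or not they agree with the arithmetic on the path. Record the following numbers for each assignment.

- For a register $c$ created as $a\pm b$, record $\xi_c-(\xi_a\pm\xi_b)$. For a register $c$ created as a constant, record $\xi_c$. Each has at most $3(k+1)$ possible values.
- For $c\in S$, record $\xi_c$. It has $k+1$ possible values.
- For $i\in J$, record $z_i$ evaluated on the input coordinates of $\xi$. It has at most $(k/2+1)k+1\le k(k+1)$ possible values.

By the pigeonhole principle, at least
$$(k+1)^{m+d-|S|-|J|}\;3^{-T}\,k^{-|J|}$$
assignments have the same record. Subtract one of them from each of them. In every resulting difference, each register holds its linear part evaluated at the vector $v$ of input coordinates. These vectors $v$ are therefore distinct and quiet.

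By hypothesis, each quiet vector has the form $(-Ry,y)$, and its entries lie in $[-k,k]$. Corollary 3.3 bounds the number of such vectors. Comparing the two counts and using $(k+1)^d\ge k^d$ proves the lemma. ∎

### 4.1 Algorithms without error

**Lemma 4.2.** *For sufficiently large $k$, every deterministic or Las Vegas algorithm for the line sum problem with bound $K=k(2k+1)^2$ takes $\Omega(d\log k)$ steps on some input.*

**Proof.** Let $W=(2k+1)^2$. Consider the $W^d$ inputs $(-Ry,y)$ with $y\in\{0,\dots,W-1\}^d$. All of them must be accepted. Suppose a correct deterministic algorithm stops within $T$ steps on at least half of them.

Call a test *close* on an input if the tested value lies in $[-k,k]$. There are at most $3^T$ leaves of depth at most $T$, and the path to each has at most $2^T$ subsets of tests. So some set $Y$ of at least $W^d/(2\cdot6^T)$ of our inputs share both their path and their set of close tests. Among the registers in these close tests, choose a maximal set $S$ with linearly independent linear parts.

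We first bound $|S|$. Restrict these linear parts to the subspace $z=0$, and regard them as integer linear forms in $y$. The subspace has codimension $m$, so the restricted forms have rank $r\ge|S|-m$. Choose $r$ of the forms and $r$ coordinates of $y$ that give a nonsingular submatrix. An element of $Y$ is determined by the other $d-r$ coordinates and the values of these $r$ forms. Each of the forms takes at most $2k+1$ values on $Y$. Hence
$$|Y|\le W^{d-r}(2k+1)^r=W^d(2k+1)^{-r},$$
which implies
$$(k+1)^{|S|-m}\le(2k+1)^r\le2\cdot6^T.\tag{4}$$

Now take $J=\varnothing$, an input $u\in Y$, and a quiet vector $v$. Both $u+v$ and $u-v$ obey the bound $K$. Adding $\pm v$ leaves the value of every close test unchanged, because its linear part is spanned by those of $S$. Every other tested value has magnitude greater than $k$ and changes by at most $k$. So $u\pm v$ follow the same path as $u$, and both are accepted. Since $z(u\pm v)=\pm z(v)$, we conclude that $z(v)=0$.

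Lemma 4.1 and (4) give $2\cdot18^T\ge47^{-d}k^{d/64}$, so $T=\Omega(d\log k)$. Thus every correct tree takes $\Omega(d\log k)$ steps on average over our inputs. Averaging over trees gives the Las Vegas bound. ∎

### 4.2 Algorithms with bounded error

An algorithm that may err can recognize the inputs with $z=0$ by testing one random combination of the $z_i$. To defeat such algorithms, we give the $z_i$ widely different magnitudes.

**Lemma 4.3.** *For sufficiently large $k$, there is a bound $K=K(k,t)$ for which every bounded-error algorithm for the line sum problem takes $\Omega(d\log k)$ steps.*

**Proof.** A majority vote over a constant number of runs reduces the error to $\delta=1/1200$. Let $T$ be the resulting number of steps. We may assume $T\le dq$. Put $Z=9600\cdot6^{dq}$ and $K=kZ^{m+1}$.

Write the linear part of each register in the coordinates $(z,y)$, by substituting $x=z-Ry$. All coefficients are integers. The coefficient of $z_i$ equals the original coefficient of $x_i$, so its magnitude is at most $2^T$. The *level* of the register is $m+1$ if some coordinate of $y$ has a nonzero coefficient. Otherwise, it is the largest $i$ such that $z_i$ has a nonzero coefficient, or $0$ if there is none.

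Choose an input $u$ by drawing each $z_i$ uniformly from $\{1,\dots,Z^i\}$ and each coordinate of $y$ uniformly from $\{1,\dots,Z^{m+1}\}$, all independently. Let $u^{(i)}$ be the input obtained by negating $z_i$. All these inputs obey the bound $K$. The correct answer is yes for $u$ and no for every $u^{(i)}$.

Fix a tree. Call $u$ *generic* if every test in the tree of level $i\ge1$ has a value of magnitude greater than $2^{T+1}Z^{i-1}$ at $u$. For one such test, condition on all variables except one that determines its level. This shows that the test violates the condition with probability at most $2^{T+3}/Z$. There are fewer than $3^T$ tests, so $u$ is generic with probability at least $1-\delta$.

Let $J$ be the set of levels in $\{1,\dots,m\}$ that no test on the path of $u$ has. Suppose $u$ is generic and $i\in J$. Passing from $u$ to $u^{(i)}$ does not affect tests of level below $i$. It changes a test of higher level by at most $2^{T+1}Z^i$, which preserves its sign. The tree then gives the same answer on $u$ and $u^{(i)}$, and so it errs on one of them. Over the random choice of tree and input, we get $\Pr[i\in J]\le3\delta$ for every $i$. Hence some path of some tree has
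$$|J|\le3\delta m\le d/128 .$$

On this path, let $S$ contain one tested register of each level in $\{1,\dots,m\}\setminus J$. Their linear parts, together with the forms $z_i$ for $i\in J$, make up a nonsingular triangular system in $z$. So every quiet vector $v$ satisfies $z(v)=0$. Since $|S|+|J|=m$, Lemma 4.1 gives $3^T\ge47^{-d}k^{d/128}$. ∎

## 5 Lower Bounds for Shortest Non-trivial Cycles

We now reduce the line sum problem to finding a shortest non-trivial cycle. Each edge receives a positive integer *base weight*, independent of $x$ and $y$. The base weights make the digital lines tie for shortest, and $x$ and $y$ break the ties.

### 5.1 The grid

Put $H=t+k-1$ and $\Lambda=(2k+1)H$. The grid has a vertex $(i,a)$ for each *column* $0\le i\le3k+2$ and each *height* $0\le a\le H$. It has $n_0=O(kt)$ vertices and three kinds of undirected edges.

- *Horizontal* edges join $(i,a)$ to $(i+1,a)$. Their base weight is $\Lambda$.
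- *Vertical* edges join consecutive heights in columns $j$ and $3k+2-j$, for $0\le j\le k$. Their base weight is $2j+1$.
- *Diagonal* edges join $(k+c,a)$ to $(k+c+1,a+1)$, for $1\le c\le k$. Their base weight is $\Lambda+2\pi(c)$.

The edges between columns $k+c$ and $k+c+1$ form layer $c$. With straight edges, the grid is a plane graph filling a rectangle $D$. For $0\le j\le k$, define the terminals $s_j=(j,0)$ and $s_j'=(3k+2-j,H)$. They appear around the boundary of $D$ in the cyclic order
$$s_0,s_1,\dots,s_k,\ s'_0,s'_1,\dots,s'_k .\tag{5}$$

For $0\le a\le H-j$, the *canonical path* $P(j,a)$ starts at $s_j$ and climbs column $j$ to height $a$. It then moves right, taking the diagonal edge in layer $c$ exactly when $\pi(c)\le j$. Finally, it climbs column $3k+2-j$ from height $a+j$ to $s_j'$. Note that it leaves layer $c$ at height $a+h^\pi_j(c)$.

**Lemma 5.1.** *All canonical paths from $s_j$ to $s'_j$ have the same base weight $b_j$. Every other path in the grid from $s_j$ to $s_j'$ has base weight at least $b_j+1$.*

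**Proof.** Let $w=3k+2-2j$. A canonical path has base weight at most $w\Lambda+(2k+1)H=(w+1)\Lambda$. A path that ever moves left has at least $w+2$ non-vertical edges, so it is heavier.

Consider a path that never moves left. It has $w$ non-vertical edges, it uses exactly one edge in each layer, and its net rise is $H$. Subtract $\Lambda$ from each non-vertical edge. From every edge, also subtract $2j+1$ times its signed rise. The total subtracted is the same for all such paths. The remainders are as follows.

- A horizontal edge has remainder $0$.
- A vertical edge has remainder $0$ if it goes upward in column $j$ or column $3k+2-j$. Otherwise its remainder is positive.
- A diagonal edge in layer $c$ has remainder $2(\pi(c)-j)-1$. This is negative if $\pi(c)\le j$ and positive otherwise.

The sum of the remainders is therefore minimized exactly by the canonical paths. All base weights are integers, so the gap is at least $1$. ∎

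### 5.2 Closing the paths into cycles

Let $\Gamma=2\max_jb_j+1$. For each $j$, add a *return edge* between $s'_j$ and $s_j$ with base weight $\Gamma-b_j$. This edge and $P(j,a)$ form the *canonical cycle* $C(j,a)$, whose base weight is $\Gamma$.

Suppose first that the target surface is non-orientable. Glue a Möbius band to the boundary of $D$ to obtain the projective plane. The segments running across the band join antipodal points of that boundary. By (5), we can draw the return edges as $k+1$ disjoint such segments. Every canonical cycle crosses the band once and is one-sided. Any other non-orientable surface is obtained by adding crosscaps inside a face that lies outside $D$.

Suppose instead that the surface is orientable of genus $g$, with $k+1\le2g$. Represent it as a $4g$-gon with opposite sides identified, and put $D$ in its interior. By (5), we can draw the return edges disjointly, each through its own pair of opposite sides. Each side of the polygon becomes a closed curve on the surface. Every canonical cycle crosses one of these curves exactly once, so it is non-separating.

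In either case, add $O(g)$ *filler edges* outside $D$ to make the embedding cellular, subdividing them to keep the graph simple. Give each filler edge base weight $\Gamma+1$. The resulting graph $G$ has size $O(kt+g)$.

### 5.3 Encoding the input

Let $(x,y)$ be an input with bound $K$. We read heights modulo $t$ and put $x(k+1,a)=0$. Define a perturbation $p(e)$ for each edge $e$.

- For $0\le j\le k$, the horizontal edge from $(j,a)$ to $(j+1,a)$ has $p(e)=x(j,a)-x(j+1,a)$.
- For odd $c$, each edge of layer $c$ whose right endpoint has height $a$ has $p(e)=y(c,a)$.
- Every other edge has $p(e)=0$.

Let $\mu=2Kn_0+1$. The weight of $e$ is $\mu$ times its base weight, plus $p(e)$. These weights are positive integers bounded by a polynomial in $K$ and $n_0$, and each is computed in $O(1)$ steps.

**Lemma 5.2.** *The shortest non-trivial cycle in $G$ has weight at least $\mu\Gamma$ if and only if $x+Ry\ge0$.*

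**Proof.** The perturbations involving $x$ telescope along $C(j,a)$, so this cycle has weight
$$\mu\Gamma+x(j,a)+(Ry)(j,a).$$
Every residue $a\in\mathbb Z_t$ occurs, because $H-j\ge t-1$. All canonical cycles are non-trivial.

Now let $\gamma$ be any other simple non-trivial cycle. It cannot lie in the disk $D$. So it contains a filler edge, or at least two return edges, or one return edge together with a non-canonical path in the grid. In each case its base weight is at least $\Gamma+1$, by the choice of $\Gamma$ and Lemma 5.1. It has at most $n_0$ perturbed edges, so its weight is at least $\mu(\Gamma+1)-2Kn_0>\mu\Gamma$. ∎

An algorithm that returns a shortest non-trivial cycle of $G$, returns its weight, or compares that weight with a threshold therefore solves the line sum problem with $O(kt+g)$ extra steps.

It remains to choose the parameters. Given $n$, let $n'$ be a sufficiently small constant fraction of $n$, and suppose $g\le n'$. Let $k$ be the largest power of two with $k\le\sqrt{n'}$ and, in the orientable case, with $k+1\le2g$. Let $t=\lfloor n'/k\rfloor$. Then $t\ge k$, the graph $G$ has size at most $n$, and $d=\Theta(n)$. We have $\log k=\Omega(\log n)$ in the non-orientable case and $\log k=\Omega(\log g)$ in the orientable case. Once $k$ exceeds an absolute constant, the bounds of Lemmas 4.2 and 4.3 dominate the cost of the reduction. This proves the following two theorems.

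**Theorem 5.3.** *There is a constant $c>0$ with the following property. For all sufficiently large $n$ and every non-orientable surface of genus at most $cn$, there is an undirected graph of size at most $n$ on that surface for which finding a shortest non-contractible, non-separating, or one-sided cycle requires $cn\log n$ steps in the comparison-addition model. This holds for deterministic and Las Vegas algorithms with positive integer weights bounded by $n^{O(1)}$, and for bounded-error algorithms with arbitrary positive integer weights.*

**Theorem 5.4.** *There are constants $c>0$ and $g_0$ such that, on the orientable surface of genus $g$ with $g_0\le g\le cn$, finding a shortest non-contractible or non-separating cycle in an undirected graph of size at most $n$ requires $cn\log g$ steps. This holds for the same algorithms and weights as in Theorem 5.3.*

Taking $g=n^\varepsilon$ for a small constant $\varepsilon$ rules out every running time of the form $o(n\log n)+g^{O(1)}$ on orientable surfaces.

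Finally, take the construction on the projective plane, which needs no filler edges. Direct the grid edges rightward or upward, and direct each return edge from $s'_j$ to $s_j$. The grid is now acyclic, so every directed cycle uses a return edge. The canonical cycles are directed cycles, and the proof of Lemma 5.2 applies to all simple directed cycles.

**Corollary 5.5.** *Finding a shortest directed cycle in a projective-planar digraph requires $\Omega(n\log n)$ steps, for the same algorithms and weights as in Theorem 5.3.*

## 6 A Matching Upper Bound

For undirected graphs, an $O(n\log n)$ time bound on fixed non-orientable surfaces is due to Cabello, Chambers, and Erickson [3]. We show that the same bound holds for directed graphs. The argument is the homology cover method of Erickson and Nayyeri [12], combined with the following two results.

**Lemma 6.1** (Cabello *et al.* [3], in the deterministic form of [10]). *Given a directed graph of size $n$ on a fixed orientable surface and one of its faces, we can spend $O(n\log n)$ time so that the distance from any vertex of that face to any vertex can be reported in $O(\log n)$ time.*

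**Lemma 6.2** (Fox [13], with ties broken as in [10]). *On a fixed orientable surface, a shortest non-contractible cycle in a directed graph of size $n$ can be found in $O(n\log n)$ time, if one exists.*

Fix a non-orientable surface $\Sigma$ of genus $g$. Compute a shortest path tree from any vertex, and extend it to a tree-cotree decomposition [8]. There are $g$ leftover edges. The tree paths to their endpoints are at most $2g$ directed shortest paths. Removing these paths and the leftover edges from $\Sigma$ leaves an open disk. So every non-contractible cycle has a vertex on one of the paths.

Let $\widehat\Sigma$ be the cover of $\Sigma$ with one sheet for each element of $H_1(\Sigma;\mathbb Z_2)=\mathbb Z_2^g$. Its vertices are pairs $(v,\eta)$, labeled so that lifts of tree edges preserve $\eta$. A closed walk through $v$ in homology class $\eta$ lifts to a walk from $(v,0)$ to $(v,\eta)$. The lifted graph has size $O(n)$. The cover is orientable, because null-homologous closed walks preserve orientation.

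**Lemma 6.3.** *Let $\sigma$ be one of the tree paths, and let $\gamma$ be a closed walk in class $\eta\ne0$ that meets $\sigma$. For some vertex $v$ of $\sigma$, there is a walk from $(v,0)$ to $(v,\eta)$ that is no longer than $\gamma$ and meets the lift $(\sigma,0)$ only at its start.*

**Proof.** Let $s$ be the first vertex of $\sigma$ that lies on $\gamma$. Lift $\gamma$ to a walk from $(s,0)$ to $(s,\eta)$, and let $(v,0)$ be its last vertex on $(\sigma,0)$. By the choice of $s$, the vertex $v$ does not precede $s$ on $\sigma$. So $\sigma[s,v]$ is no longer than the part of the lift before $(v,0)$. Delete that part, and append the copy of $\sigma[s,v]$ in $(\sigma,\eta)$. This copy is disjoint from $(\sigma,0)$. ∎

For each tree path $\sigma$, slit $\widehat\Sigma$ along $(\sigma,0)$ and fill the slit with a new face. Apply Lemma 6.1 to this face, or use Dijkstra's algorithm if $\sigma$ is a single vertex. For all $v\in\sigma$ and $\eta\neq0$, query the distance from each copy of $(v,0)$ to $(v,\eta)$. Every such path projects to a closed walk in class $\eta$. By Lemma 6.3, we obtain the minimum length in every nonzero class in $O(n\log n)$ total time. One more shortest path computation per class recovers the walk.

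The best walk over all nonzero classes is a shortest non-separating cycle. The best over the orientation-reversing classes is a shortest one-sided cycle. A non-contractible cycle in class $0$ lifts to a non-contractible cycle in $\widehat\Sigma$. Conversely, every non-contractible cycle in $\widehat\Sigma$ projects to a non-contractible closed walk. So one application of Lemma 6.2 to $\widehat\Sigma$ covers this last case. Together with Theorem 5.3, we obtain the exact complexity.

**Theorem 6.4.** *On every fixed non-orientable surface, finding a shortest non-contractible, non-separating, or one-sided cycle has complexity $\Theta(n\log n)$ in the comparison-addition model, for both directed and undirected graphs.*

## 7 Conclusions and Future Work

We determined the comparison-addition complexity of shortest non-trivial cycles on every fixed non-orientable surface. For undirected graphs, it is strictly larger than on any fixed orientable surface. We also showed that, on orientable surfaces, the cost per vertex must grow at least logarithmically with the genus.

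Our results do not settle the case of a fixed orientable surface, where the complexity for undirected graphs with real weights lies between $\Omega(n)$ and $O(n\log\log n)$. Our construction needs many families of nearly shortest cycles that pairwise cross once, and a fixed orientable surface has room for only a bounded number of them. A superlinear bound there would need a different idea.

The lower bounds also depend on the model. They say nothing about algorithms that multiply weights or operate on their bits. It would be interesting to know whether such operations allow $o(n\log n)$ time on the projective plane.
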